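\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Hh}{\mathbb{H}}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Kb}{\overline{K}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\trdeg}{trdeg}

\begin{document}

\begin{center}
{\Large\bf Real and Galois-equivariant solutions of algebraic\\ differential equations without new constants}
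\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
A linear differential equation over a real differential field with real closed constants is known to have a real Picard-Vessiot extension. We extend this result to all algebraic differential equations, ordinary or partial, and to all base fields of characteristic zero: every differential field has an extension with the same constants and the same absolute Galois group whose algebraic closure is differentially closed. We then show that, for real fields, ``without new constants'' cannot be strengthened to ``constrained''. The differential closure of an ordinary differential field $K$ has no involution over $K$, unless it is algebraic over $K$.
\end{abstract}

\tableofcontents

\section{Introduction}

Over a differential field with algebraically closed constants, every consistent system of algebraic differential equations can be solved without introducing new constants. For other fields of constants, an example of Seidenberg \cite{sei} shows that this may fail even for $Y''+Y=0$. Crespo, Hajto and Sowa \cite{CHS} found a setting in which linear equations behave well: if $K$ is real and its field of constants $C_K$ is real closed, then each homogeneous linear equation over $K$ has a real Picard-Vessiot extension.

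Their theorem has been extended in several ways. Crespo, Hajto and van der Put \cite{CHP} gave a Tannakian proof, added uniqueness for a fixed ordering, and treated $p$-adic fields; see \cite{CHM} for linear partial differential equations. Gillet, Gorchinskiy and Ovchinnikov \cite{GGO} obtained Picard-Vessiot extensions whenever $C_K$ is existentially closed in $K$. Kamensky and Pillay \cite{KP} did the same for logarithmic differential equations on algebraic groups. They also showed that, if $C_K$ is large and bounded, the extension can be chosen so that $C_K$ remains existentially closed in it. All these results impose a condition on $K|C_K$, and all concern equations whose solutions are governed by an algebraic group.

We remove both restrictions. Theorem \ref{main} states that \emph{every differential field $K$ of characteristic zero has a regular differential extension $L$ such that $C_L=C_K$ and $L\otimes_K\Kb$ is differentially closed}. Thus the absolute Galois group of $K$ acts continuously on a field in which all consistent systems are solved and whose constants are algebraic over $C_K$. If $K$ is ordered and $C_K$ is real closed, we obtain a real closed ordered extension $L$ with $C_L=C_K$ and $L(i)$ differentially closed. It contains a real Picard-Vessiot extension for each linear equation. We also obtain nonlinear versions of the $p$-adic theorem and of the existence theorem for existentially closed constants. The difficulty lies in controlling the constants. Singer's closed ordered differential fields \cite{Si} and the differentially large fields of Le\'on S\'anchez and Tressl \cite{LT} have differentially closed algebraic closures, but in general one has to enlarge the constants to reach them.

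It is natural to ask for more, namely that $L\otimes_K\Kb$ be the differential closure of $K$, or at least constrained over $K$. For real $K$, the existence of a real field $L\supset K$ with $L(i)$ differentially closed and constrained is asserted in \cite[Theorem 10]{CHS}, as a step towards the existence theorem. We prove in Theorem \ref{neg} and Corollary \ref{negcor} that \emph{for an ordinary real differential field this assertion holds only in the trivial case where $\Kb$ is already differentially closed}. In particular, it fails for $\R(t)$. The existence theorem of \cite{CHS} is not affected, since it was proved again in \cite{CHP}. A by-product is that the automorphism group of the differential closure of $\Q$ is torsion free.

Our treatment of logarithmic equations adapts an argument of Serre reproduced in \cite{CHP}, which combines normalizers of maximal tori with unique divisibility. Other equations are handled by Weil restriction, whose differential version also plays a role in \cite{LT}, and by standard facts on internality. The negative result uses a quaternionic Shimura surface and the Ax-Schanuel theorem of Mok, Pila and Tsimerman \cite{MPT}. That Hecke correspondences give infinitely many relations between solutions of a differential equation was exploited by Freitag and Scanlon \cite{FS}; see \cite{BCFN}, \cite{PS} for Shimura varieties. The closest earlier negative result that we know is the theorem of Le\'on S\'anchez and Tressl \cite{LT2} that a prime closed ordered differential extension must be algebraic.

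All fields have characteristic zero. Differential fields carry $m\geq 1$ commuting derivations $\delta_1,\dots,\delta_m$, with $m=1$ in Section \ref{sneg}. We write $\Kb$ for an algebraic closure of $K$, and $\Gal(K)$ for $\Gal(\Kb|K)$. Our references for differential algebra are \cite{kol}, \cite{kol3}, and for model theory \cite{mcg}, \cite{pil}.

\section{Preliminaries}

\begin{definition}
A \emph{system} over a differential field $F$ is a finite set of differential polynomial equations and inequations. It is \emph{consistent} if it has a solution in some differential field extension of $F$. The field $F$ is \emph{differentially closed}, or constrainedly closed, if every consistent system over $F$ has a solution in $F$.

A finite tuple $\eta$ is \emph{constrained} over $F$ if some differential polynomial over $F$ is nonzero at $\eta$ and vanishes at all its non-generic differential specializations. Equivalently, the type of $\eta$ over $F$ is isolated. An extension is \emph{constrained} if all its finite tuples are.
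\end{definition}

We use the following facts from \cite{kol}, \cite{kol3}. A constrained extension of $F$ is differentially algebraic, and its constants are algebraic over $C_F$. If $(\eta,\zeta)$ is constrained over $F$, then $\zeta$ is constrained over $F\langle\eta\rangle$. The differential closure $\widehat F$ is a constrained, differentially closed extension of $F$ which embeds over $F$ in every differentially closed extension. For any extension $M|F$, the fields $F$ and $C_M$ are linearly disjoint over $C_F$.

If $F$ is algebraically closed, a tensor product over $F$ of differential field extensions is a domain. We call its fraction field their \emph{free composite}. In particular, a consistent system over such an $F$ remains consistent over every extension.

\begin{definition}
Let $G$ be a connected algebraic group over $C_F$. A \emph{logarithmic equation} on $G$ over $F$ has the form
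$$\delta_j(y)\,y^{-1}=a_j \quad (1\leq j\leq m),\qquad a_j\in \operatorname{Lie}(G)(F).$$
A finitely differentially generated extension $N|F$ is \emph{strongly normal} if $C_N=C_F$ and each $F$-conjugate of $N$ in a universal extension generates, together with the constants, the same field as $N$ does.
\end{definition}

The solutions of a logarithmic equation in $G(M)$, if there are any, form one coset $yG(C_M)$. The derivations of $F(y)$ are determined by those of $F$ and by the equation. If $F$ is algebraically closed, every strongly normal extension of $F$ is generated by a solution of a logarithmic equation (\cite{kol}, Chapter VI, Sections 7--10). The next two lemmas are standard in substance, and we prove them in the form we need.

\begin{lemma}\label{loci}
Consider a consistent logarithmic equation on $G$ over an algebraically closed differential field $F$. Call a subvariety of $G_F$ \emph{minimal} if it is the Zariski locus over $F$ of a solution $y$ with $C_{F(y)}=C_F$. Minimal subvarieties exist and form a single orbit under right translation by $G(C_F)$. Each of them is a coset $wH_0$, where $w\in G(F)$ and $H_0$ is a connected closed subgroup defined over $C_F$.
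\end{lemma}

\begin{proof}
Take a solution $y\in G(\widehat F)$, with locus $V$. If $y_1$ is a solution without new constants, the differential closure of $F(y_1)$ has constants $C_F$ and contains a copy of $\widehat F$. There $y_1=yc$ with $c\in G(C_F)$, so the locus of $y_1$ is $Vc$.

In the free composite $F(y,y_2)$ of two copies of $F(y)$, the point $y^{-1}y_2$ is constant. By linear disjointness its locus $H_0$ over $F(y)$ is defined over $C_F$. It is irreducible, and $V=yH_0$ over $F(y)$. For $c\in G(C_F)$ we have $c\in H_0$ if and only if $yc\in V$, that is, if and only if $Vc=V$. Hence $H_0$ is a subgroup. Comparing dimensions gives $V=wH_0$ for every $w\in V(F)$.
\end{proof}

\begin{lemma}\label{orth}
Let $F$ be an algebraically closed differential field in which every consistent logarithmic equation has a solution. Let $\eta$ be constrained over $F$ and let $M$ be any differential extension of $F$. Then the free composite of $M$ and $F\langle\eta\rangle$ has field of constants $C_M$.
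\end{lemma}

\begin{proof}
First, $F$ has no proper strongly normal extension. Indeed, such an extension is generated by a solution of a logarithmic equation, and this solution differs from one in $G(F)$ by an element of $G(C_F)$.

We work in a saturated differentially closed field with constants $\mathcal C$. Its theory is $\omega$-stable and eliminates quantifiers and imaginaries \cite{mcg}. Suppose that the free composite contains a constant $c\notin M$. The composite is regular over $M$, so $c$ is transcendental over $M$. Thus $\eta$ is independent from $M$ over $F$, but depends on $c$ over $M$; that is, its type over $F$ is not foreign to $\mathcal C$. By \cite{pil}, Chapter 7, Section 4, there is then a tuple $b$ in $F\langle\eta\rangle$, not in $F$, whose type $p$ over $F$ is $\mathcal C$-internal. By the same reference, there are an $F$-definable function $f$ and a nonempty tuple $\beta$ of realizations of $p$ such that every realization of $p$ equals $f(\beta,d)$ for some tuple $d$ from $\mathcal C$.

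Since $\eta$ is constrained, $p$ is isolated. The tuples $\beta$ with the above property therefore form an $F$-definable set, and we may choose $\beta$ in $\widehat F$. Then $F\langle\beta\rangle$ has no new constants. Any $F$-conjugate $\beta_1$ of $\beta$ has the same property, so $F\langle\beta\rangle\mathcal C=F\langle\beta_1\rangle\mathcal C$. Hence $F\langle\beta\rangle$ is strongly normal over $F$, and equals $F$. So $p$ is realized in $F$, a contradiction.
\end{proof}

\section{Existence of solutions without new constants}

In this section $K$ is an arbitrary differential field and $C=C_K$. The field of constants of $\Kb$ is $\Cb$.

\begin{definition}
A differentially algebraic extension $L|K$ is \emph{admissible} if $C_L=C$ and $L$ has a valuation, trivial on $K$, with residue field $K$. No compatibility between the valuation and the derivations is required.
\end{definition}

If $L|K$ is admissible, $K$ is algebraically closed in $L$, so $L\otimes_K\Kb$ is a field. We regard it as a subfield of $\overline L$. Composition of valuations shows that an admissible extension of an admissible extension is admissible. The composite valuation extends that of the lower field, so the union of a continuous well-ordered tower of admissible extensions is admissible too.

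A valuation with residue field $K$ exists on the function field of any $K$-variety with a smooth rational point: take the lexicographic valuation given by regular parameters. It extends, with the same residue field, to any purely transcendental extension.

\begin{proposition}\label{log}
Every consistent logarithmic equation over $\Kb$ has a solution in $L\otimes_K\Kb$ for some admissible extension $L|K$. One can take for $L$ the function field of a connected algebraic group over $K$.
\end{proposition}

\begin{proof}
Put $F=\Kb$ and $\Pi=\Gal(K)$.

\emph{Step 1. An invariant equation.} Let $G_0$ be the group on which the equation is given. Choose a finite Galois extension $K'|K$ containing the coefficients and a finite extension of $C$ over which $G_0$ is defined. Let $G$ be the Weil restriction $\Res_{K'/K}G_0$. Then $G_F$ is the product of the conjugates $\tau G_0$, $\tau\in\Gal(K'|K)$, each of which is defined over $\Cb$. We write $G(\Cb)$ for $\prod_\tau(\tau G_0)(\Cb)$. This subgroup of $G(F)$ is $\Pi$-stable, so $\Pi$ permutes the closed subgroups of $G_F$ defined over $\Cb$.

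The product of the conjugates of our equation is a consistent logarithmic equation on $G_F$, and it suffices to solve this one. By construction, a differential isomorphism between extensions of $F$ which restricts to an element of $\Pi$ takes solutions to solutions. Hence $\Pi$ permutes the minimal subvarieties.

Fix a minimal subvariety $V$, with $H_0$ as in Lemma \ref{loci}, and let $H=\{g\in G_F: gV=V\}$. For all $w\in V(F)$ we have $H=wH_0w^{-1}$ and $V=Hw$. The group $H$ is unchanged if $V$ is replaced by $Vc$, so it is defined over $K$. The set of cosets
$$\cS=\{\,[w]=wG(\Cb) : w\in V(F)\,\}$$
is also unchanged. It therefore carries an action of $\Pi$ with finite orbits, compatible with the left action of $H(F)$.

\emph{Step 2. The group $\Pi$ has a fixed point in $\cS$.} Let $T$ be a maximal torus of $H$ defined over $K$, and let $J$ be the identity component of its normalizer in $H$. The largest connected affine subgroup of $J$ is a Cartan subgroup of that of $H$, hence is nilpotent. By Chevalley's structure theorem, $J$ is solvable. Let $\cS_0$ be the set of $[w]\in\cS$ such that $w^{-1}Tw$ is defined over $\Cb$. It is $\Pi$-stable. It is nonempty because the maximal tori of $H_0$ over $F$ are conjugate under $H_0(F)$.

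We claim that $\cS_0$ is a single $J(F)$-orbit. It is clearly $J(F)$-stable. Let $[w_1],[w_2]\in\cS_0$ with $w_1,w_2\in V(F)$. After multiplying $w_2$ by an element of $H_0(\Cb)$, we have $w_1^{-1}Tw_1=w_2^{-1}Tw_2$. The normalizer $N$ of this torus in $H_0$ is defined over $\Cb$, so $w_1^{-1}w_2\in N(F)=N^0(F)N(\Cb)$. As $N^0=w_1^{-1}Jw_1$, the claim follows.

Let $J=J_0\supset J_1\supset\dots\supset J_r=1$ be the derived series. These are connected $K$-groups, and $w^{-1}J_kw$ is defined over $\Cb$ for $[w]\in\cS_0$. Suppose that $\cS_k\subset\cS_0$ is a $\Pi$-stable $J_k(F)$-orbit, and pick $[w]\in\cS_k$. The group $A=w^{-1}J_kw/w^{-1}J_{k+1}w$ is connected, commutative and defined over $\Cb$. The stabilizer of $[w]$ in $J_k(F)$ is $J_k(F)\cap wG(\Cb)w^{-1}$. Hence the set $J_{k+1}(F)\backslash\cS_k$ is a principal homogeneous space under a quotient of $J_k(F)$ isomorphic to $A(F)/A(\Cb)$.

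This quotient is a $\Q$-vector space, because $A(F)$ and $A(\Cb)$ are divisible and have the same torsion. So $J_{k+1}(F)\backslash\cS_k$ is an affine space over $\Q$, on which $\Pi$ acts by affine maps with finite orbits. The barycentre of an orbit is a fixed point, that is, a $\Pi$-stable $J_{k+1}(F)$-orbit $\cS_{k+1}$. By induction we reach $\cS_r$, which consists of one fixed point.

\emph{Step 3. Descent.} We now have $w\in V(F)$ such that $c_\sigma=w^{-1}\sigma(w)$ lies in $G(\Cb)$ for all $\sigma\in\Pi$. Let $y$ be a solution without new constants whose locus is $V$. Then $z=yw^{-1}$ is a generic point of $H$ over $F$. So $L=K(z)$ is the function field of $H$, and $F(y)=L\otimes_KF$.

Let $\sigma\in\Pi$ act on $F(y)$ as $1\otimes\sigma$. Then $\sigma(y)=z\sigma(w)=yc_\sigma$. The derivations $\sigma\delta_j\sigma^{-1}$ agree with the $\delta_j$ on $F$, and $\sigma(y)$ solves the equation with respect to them. Since $c_\sigma$ is constant, so does $y$. Therefore $\sigma\delta_j\sigma^{-1}=\delta_j$, and $L=F(y)^\Pi$ is a differential subfield. Its constants lie in $\Cb\cap L=C$. Finally, $L$ has finite transcendence degree over $K$, and the identity of $H$ is a smooth rational point. So $L|K$ is admissible.
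\end{proof}

\begin{proposition}\label{weil}
Assume that every consistent logarithmic equation over $\Kb$ has a solution in $\Kb$. Then every consistent system over $\Kb$ has a solution in $L\otimes_K\Kb$ for some admissible extension $L|K$.
\end{proposition}

\begin{proof}
Put $F=\Kb$ and take a solution $\eta$ in $\widehat F$. List the derivatives of its components according to an orderly ranking. Call a derivative principal if it is algebraic over the field generated over $F$ by the earlier ones. Differentiating minimal polynomials shows that each proper derivative of a principal derivative belongs to the field generated over $F$ by its predecessors. By Dickson's lemma, all but finitely many principal derivatives are of this kind. Hence $F\langle\eta\rangle=F(Y)(\mathcal T)$, where $Y$ is the locus of a finite initial segment of the list and $\mathcal T$ is a set of derivatives algebraically independent over $F(Y)$.

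By the Ritt-Raudenbush basis theorem, the prime differential ideal of $\eta$ is defined over a finite Galois extension $K'$ of $K$. Enlarge $K'$ so that $Y$ has a smooth $K'$-point. Then $N=K'\langle\eta\rangle$ is linearly disjoint from $F$ over $K'$, and so $N=K'(Y)(\mathcal T)$.

Let $\Delta=\Gal(K'|K)$, and let $N'$ be the fraction field of the tensor product over $K'$ of the conjugates $\tau N$, $\tau\in\Delta$. The group $\Delta$ acts on $N'$ by semilinear differential automorphisms permuting the factors. Its fixed field $L$ is a differential field with $L\otimes_KK'=N'$. Since the Weil restriction of an affine line is an affine space, $L$ is purely transcendental over the function field of $\Res_{K'/K}Y$. This variety has a smooth $K$-point, so $L$ has a valuation, trivial on $K$, with residue field $K$.

The field $L\otimes_KF$ is the free composite of $F\langle\eta\rangle$ and finitely many of its conjugates, each generated by a constrained tuple. It is therefore differentially algebraic over $K$. By repeated use of Lemma \ref{orth}, its field of constants is $\Cb$. Thus $C_L=\Cb\cap L=C$.
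\end{proof}

\begin{theorem}\label{main}
Every differential field $K$ of characteristic zero has a differentially algebraic extension $L$ with the following properties.
\begin{enumerate}
\item $C_L=C_K$.
\item $L\otimes_K\Kb$ is a differentially closed field. In particular it is an algebraic closure of $L$, and the restriction $\Gal(L)\to\Gal(K)$ is an isomorphism.
\item $L$ has a henselian valuation, trivial on $K$, with residue field $K$ and divisible value group.
\end{enumerate}
\end{theorem}

\begin{proof}
Well-order the consistent logarithmic equations over $\Kb$ and apply Proposition \ref{log} to them in turn, each time over the field constructed so far, taking unions at limit stages. We obtain an admissible extension whose algebraic closure contains a solution of each. Repeating this operation $\omega$ times gives an admissible extension of $K$ satisfying the hypothesis of Proposition \ref{weil}.

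Consequently, for every differential field $K$, any consistent system over $\Kb$ has a solution in the algebraic closure of an admissible extension. We may therefore run the same iteration with all consistent systems. It gives an admissible extension $L_0|K$ such that $\overline{L_0}$ is differentially closed.

By Zorn's lemma, there is a maximal algebraic valued extension $L$ of $L_0$ with residue field $K$. It is henselian, because henselization does not change the residue field. Its value group is divisible: otherwise, for some prime $p$, we could adjoin a $p$-th root of an element whose value is not divisible by $p$. So $L\otimes_K\Kb$ is a henselian field with divisible value group and algebraically closed residue field of characteristic zero. Such a field is algebraically closed, hence equals $\overline{L_0}$. The constants of $L$ are algebraic over $C_K$ and $K$ is algebraically closed in $L$, so $C_L=C_K$.
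\end{proof}

\begin{corollary}\label{real}
Let $K$ be an ordered differential field with real closed field of constants $C$. There is a real closed differential extension $L$ of $K$, inducing the given ordering, such that $C_L=C$ and $L(i)$ is differentially closed. Thus every consistent system over $K(i)$ has a solution whose real and imaginary parts generate a real differential extension of $K$ without new constants. Moreover, $L$ contains a Picard-Vessiot extension of $K$ for every integrable homogeneous linear system over $K$.
\end{corollary}

\begin{proof}
The constants of the real closure of $K$ form a real algebraic extension of $C$, so they equal $C$. Apply Theorem \ref{main} to this real closure. Then $L(i)$ is a differentially closed quadratic extension of $L$, so $L$ is real closed. The solutions in $L(i)$ of an integrable linear system of rank $n$ form an $n$-dimensional $C(i)$-space stable under conjugation. This space has a basis with entries in $L$, which generates a Picard-Vessiot extension.
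\end{proof}

\begin{corollary}\label{ec}
Suppose that $C=C_K$ is existentially closed in $K$ as a field. Then every consistent system over $K$ has a solution in $M\otimes_C\Cb$ for some differential extension $M|K$ with $C_M=C$.
\end{corollary}

\begin{proof}
With $L$ as in Theorem \ref{main}, there is a solution in $LK'$ for some finite Galois extension $K'|K$. Put $\Delta=\Gal(K'|K)$ and $C'=K'\cap\Cb$. Spread $K'|K$ out to a Galois \'etale algebra $A'|A$ with group $\Delta$, where $A\subset K$ is finitely generated over $C$ and $C'\subset A'\subset K'$. By hypothesis there is a $C$-homomorphism $A\to C$. It extends to a homomorphism $\varphi:A'\to\Cb$, which we may take to be the identity on $C'$.

The rule $\sigma\varphi=\varphi\, s(\sigma)$ defines a continuous homomorphism $s:\Gal(C)\to\Delta$, and $s(\sigma)$ agrees with $\sigma$ on $C'$. So $\Gal(C)$ acts on $K'\Cb=K'\otimes_{C'}\Cb$ by $s(\sigma)\otimes\sigma$. The fixed field $K_1$ contains $K$ and satisfies $K_1\cap\Cb=C$ and $K_1\Cb=K'\Cb$. Take $M=LK_1$. Then $M\Cb\supset LK'$, and $C_M=M\cap\Cb=K_1\cap\Cb=C$.
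\end{proof}

\begin{remark}
For a linear system, Galois descent of the solution space from $M\otimes_C\Cb$ to $M$ recovers the Picard-Vessiot extension of \cite{GGO}, \cite{KP}.

If $K$ is formally $p$-adic with $p$-adically closed constants $C$, we may apply Theorem \ref{main} to a $p$-adic closure of $K$. By property 3, the resulting field $L$ is $p$-adically closed for the composite valuation. Thus $C_L=C$, and $\overline L=L\otimes_C\Cb$ is differentially closed. This extends the $p$-adic existence theorem of \cite{CHP}.
\end{remark}

\begin{example}
In Corollary \ref{real}, a nonlinear system which has real solutions need not have one in $L$ itself. Order $K=\R(t)$, $t'=1$, so that $t>\R$, and consider $y'=1$, $y^2+z^2=1$. The function field of the circle over $K$ gives a solution in an ordered extension. But any such solution has $|y|\leq 1$, so $t-y$ is a constant which is not in $\R$.
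\end{example}

\section{Real forms of constrained extensions}\label{sneg}

From now on differential fields are ordinary. The proof of \cite[Theorem 10]{CHS} adjoins a constrained element $\eta$ together with its conjugate $\overline\eta$, and needs the pair $(\eta,\overline\eta)$ to be constrained. We shall construct equations for which no choice of $\eta$ achieves this.

\subsection{A quaternionic differential equation}

Let $k=\Q(\sqrt2)$. The primes $3$ and $5$ are inert in $k$. Let $B$ be the quaternion algebra over $k$ ramified exactly at these two places. Fix an isomorphism $B\otimes_\Q\R\simeq M_2(\R)^2$ under which the elements of $B$ have algebraic entries. Let $\Gamma$ be a neat congruence subgroup of $B^\times/k^\times$ contained in the identity component of $\PGL_2(\R)^2$. Both projections of $\Gamma$ to $\PGL_2(\R)$ are injective. We write $\Hh$ and $\Hh_-$ for the upper and lower half-planes. Since $B$ is a division algebra, $\Gamma\backslash\Hh^2$ is a smooth projective surface.

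Put $G=\PGL_2(\C)^2$ and $o=(0,0)\in\mathbb P^1(\C)^2$. For $b=(b_1,b_2)\in\C^2$, let $u(b)\in G$ be the translation by $b$. For $g=(g_1,g_2)\in G$, put $g^*=(\overline{g_2},\overline{g_1})$. Define
$$\Omega=\{g\in G: g(o)\in\Hh^2\},\qquad P=\Gamma\backslash\Omega,\qquad P^*=\Gamma^*\backslash\Omega^*,\qquad X=P\times P^*.$$
Here $\Omega^*=\{g: g(o)\in\Hh_-^2\}$. The manifolds $P$ and $P^*$ are connected of dimension 6, and we write $[g]$ for the class of $g$ in either. Right multiplication by $u(t,0)$ and $u(0,t)$ defines vector fields $v_1$ and $v_2$ on $P$, on $P^*$, and diagonally on $X$.

These objects are algebraic over $\Qb\subset\C$. Indeed, the standard principal bundle $\Gamma\backslash(\Hh^2\times G)$ over the Shimura surface, its flat connection, and its equivariant map $(\tau,g)\mapsto g^{-1}\tau$ to $(\mathbb P^1)^2$ are algebraic and defined over $\Qb$ (\cite{mil}, Chapter III, Sections 3 and 4). The fibre of this map over $o$ is $P$, and the connection form $g^{-1}dg$ trivializes the tangent bundle of $P$. So $P$, $v_1$ and $v_2$ are defined over $\Qb$. The map $g\mapsto g^*$ is an antiholomorphic bijection $P\to P^*$. We use it to identify $P^*$ with the complex conjugate of the $\Qb$-variety $P$. Under this identification, the conjugates of $v_1$ and $v_2$ are $v_2$ and $v_1$ respectively.

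Let $\Sigma$ be the set of $\gamma\in\PGL_2(\R)^2$ such that $\gamma\Hh^2=\Hh_-^2$ and $\gamma\Gamma\gamma^{-1}$ is commensurable with $\Gamma^*$. Clearly $\Gamma^*\Sigma\Gamma=\Sigma$. For $\gamma\in\Sigma$ put
$$Z_\gamma=\{([g],[\gamma g]) : g\in\Omega\}\subset X.$$
Both $P$ and $P^*$ are principal bundles under the stabilizer of $o$ over projective surfaces. The element $\gamma$ gives an isomorphism between their pullbacks to finite \'etale covers of these surfaces, which is algebraic by GAGA. Hence $Z_\gamma$ is a closed irreducible subvariety of $X_\C$ of dimension 6, tangent to $v_1$ and $v_2$.

\begin{lemma}\label{hecke}
The set $\Sigma$ is countable, and the union of the $Z_\gamma$ is Zariski dense in $X$. No $Z_\gamma$ contains a point of the form $([g],[g^*])$.
\end{lemma}

\begin{proof}
Let $s$ exchange the factors of $M_2(\R)^2$, so that $\Gamma^*=s(\Gamma)$. The $\R$-algebra automorphisms exchanging the factors are the maps $\varphi_\gamma=s\circ\Ad(\gamma)$, $\gamma\in\PGL_2(\R)^2$. The commensurability condition in the definition of $\Sigma$ says that $\varphi_\gamma(\Gamma)$ is commensurable with $\Gamma$.

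This condition is equivalent to $\varphi_\gamma(B)=B$. Indeed, let $\Lambda$ be the group of units of reduced norm one in an order of $B$. Its image is commensurable with $\Gamma$, and any two orders are commensurable, which gives one implication. Conversely, under the commensurability condition, $\varphi_\gamma$ maps a subgroup of finite index of $\Lambda$ into $\Lambda$. That subgroup is Zariski dense in $\SL_2^2$ by Borel's density theorem, so it spans $B$ over $\Q$.

The algebra $B$ and its Galois conjugate have the same ramification. So some automorphism of $B$ is nontrivial on $k$; it has the form $\varphi_{\gamma_0}$. Therefore $\Sigma$ consists of the elements of $\gamma_0(B^\times/k^\times)$ lying in the component $\mathcal E$ of $\PGL_2(\R)^2$ where both determinants are negative. It is countable and dense in $\mathcal E$. A closed subvariety containing all $Z_\gamma$ thus contains $([g],[\gamma g])$ for all $g\in\Omega$ and $\gamma\in\mathcal E$. As $\mathcal E$ is a totally real submanifold of $G$ of maximal dimension, that subvariety is $X$.

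If $([g],[g^*])$ lies on some $Z_\gamma$, we may choose $\gamma\in\Sigma$ so that $g^*=\gamma g$. Then $\gamma^*\gamma=1$, so $\varphi_\gamma^2=\Ad(\gamma^*\gamma)=1$. By Galois descent, $B=B_0\otimes_\Q k$ for a quaternion algebra $B_0$ over $\Q$. But the quadratic extension $k\otimes\Q_3$ of $\Q_3$ splits $B_0$, whereas $B$ is ramified at 3.
\end{proof}

We now recall the Ax-Schanuel theorem with derivatives, \cite[Theorem 1.3]{MPT}, in the case of curves. Consider an arithmetic quotient of a Hermitian symmetric domain with semisimple group $\mathbf G$, and a nonconstant holomorphic curve $\tau(t)$ in the domain, not contained in a proper weakly special subvariety. Take a transcendence basis of the modular functions, regular at some point of the curve. Then the algebraic coordinates of $\tau(t)$, together with the values along the curve of these functions and of their partial derivatives of order at most two, generate a field of transcendence degree at least $\dim\mathbf G+1$ over $\C$.

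Weakly special subvarieties of the domain are totally geodesic, and their images in the quotient are closed algebraic subvarieties \cite{moo}. If the quotient is compact, each of them is therefore compact modulo its stabilizer in the arithmetic group. In a product of half-planes, a totally geodesic complex submanifold is defined by equations of the forms $\tau_\alpha=\mathrm{const}$ and $\tau_\beta=\mu(\tau_\alpha)$, where $\mu$ is a M\"obius transformation between the corresponding half-planes.

\begin{proposition}\label{ax}
Let $b_{l,j}$ $(1\leq l\leq q,\ j=1,2)$ be nonconstant holomorphic functions on a disc, no two of which are related by a M\"obius transformation. For each $l$, let $z_l$ be a holomorphic map from the disc to $X$ such that
$$z_l'=b_{l,1}'\,v_1(z_l)+b_{l,2}'\,v_2(z_l),$$
and whose image lies in no $Z_\gamma$. Then the $b_{l,j}$ and the coordinates of the $z_l$ generate a field of transcendence degree at least $12q+1$ over $\C$.
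\end{proposition}

\begin{proof}
Put $b_l=(b_{l,1},b_{l,2})$. We have $z_l=([g_lu(b_l)],[h_lu(b_l)])$ with constant $g_l,h_l\in G$, and $\gamma_l=h_lg_l^{-1}\notin\Sigma$ by hypothesis. Let $D=\Hh^2\times\Hh_-^2$, and let $\tau(t)$ be the curve in $D^q$ with coordinates $g_{l,j}(b_{l,j})$, $h_{l,j}(b_{l,j})$.

Suppose that it lies in a proper weakly special subvariety $W$ for the group $(\Gamma\times\Gamma^*)^q$. By the assumption on the $b_{l,j}$, the only possible defining equations of $W$ are those relating the two coordinates with the same index $(l,j)$ by $\gamma_{l,j}$. So $W=\prod_l W_l$, with $W_l\neq D$ for some $l$. The stabilizer $\Theta$ of this $W_l$ in $\Gamma\times\Gamma^*$ acts cocompactly on it. Since at least one of the two equations holds on $W_l$, and $\Gamma^*$ projects injectively to each factor, $\Theta$ projects injectively to $\Gamma$.

A fibre of $\Theta\backslash W_l\to\Gamma\backslash\Hh^2$ is then a disjoint union of $[\Gamma:\Theta]$ copies of a fibre of $W_l\to\Hh^2$. The latter is a half-plane if only one equation holds, and a point if both do. By compactness, both hold and the index is finite. Thus $W_l$ is the graph of $\gamma_l$, and $\Gamma\cap\gamma_l^{-1}\Gamma^*\gamma_l$ is cocompact. This means $\gamma_l\in\Sigma$, a contradiction.

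So the Ax-Schanuel theorem applies, with $\dim\mathbf G=12q$. Write $\tau(t)=\mathbf g(t)(o,\dots,o)$, where $\mathbf g=(g_lu(b_l),h_lu(b_l))_l$ is rational in the $b_{l,j}$. A modular function $f$ is a rational function on $X^q$. The Taylor coefficients of $f\circ\mathbf g(t)$ at $(o,\dots,o)$ are obtained by applying the vector fields $v_j$ of the individual factors $P$, $P^*$ to $f$ and evaluating at $(z_l(t))_l$. By the chain rule, all partial derivatives of $f$ at $\tau(t)$ belong to the field in the statement. So do the coordinates of $\tau(t)$, and the bound follows.
\end{proof}

\begin{corollary}\label{def}
Each $Z_\gamma$ is defined over $\Qb$.
\end{corollary}

\begin{proof}
Let $Z$ be a conjugate of $Z_\gamma$ under $\operatorname{Aut}(\C|\Qb)$. It is irreducible of dimension 6 and tangent to $v_1$, $v_2$. The solution of $z'=v_1(z)+2t\,v_2(z)$ through any point of $Z$ stays in $Z$, so $\trdeg_\C\C(t,z)\leq 7$. By Proposition \ref{ax}, applied to the pair $(t,t^2)$, the point lies on some $Z_{\gamma'}$. Since $\Sigma$ is countable, $Z$ equals one of the $Z_{\gamma'}$. Thus $Z_\gamma$ has only countably many conjugates, which proves the assertion.
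\end{proof}

\subsection{Nonexistence theorem}

\begin{theorem}\label{neg}
Let $K$ be an ordinary differential field and $U$ a differentially closed constrained extension of $K$. If $U$ has a differential $K$-automorphism of order two, then $U$ is algebraic over $K$.
\end{theorem}

\begin{proof}
Let $\sigma$ be such an automorphism, and suppose that $U\neq\Kb$. By the Artin-Schreier theorem, $U^\sigma$ is real closed. We can therefore identify the algebraic numbers in $U$ with $\Qb\subset\C$ in such a way that $\sigma$ acts on them as complex conjugation. Choose $a\in U^\sigma$ transcendental over $K$. Since $U$ is constrained, $a'\neq0$ and $e=\trdeg_KK\langle a\rangle$ is finite.

For $n\in\mathbb Z$ put $b_n=(a+ni)^2$, so that $\sigma b_n=b_{-n}$. For $n\geq1$ consider the equation
\begin{equation}\label{eq}
x'=b_n'\,v_1(x)+b_{-n}'\,v_2(x).
\end{equation}
On any irreducible variety carrying $v_1$ and $v_2$, it defines a derivation of the function field over $\Kb\langle a\rangle$ for which the generic point is a solution. Hence it has a solution $x_n\in P(U)$. Conjugation exchanges both the two coefficients and the two vector fields, so $\sigma x_n\in P^*(U)$ also satisfies (\ref{eq}). Thus $z_n=(x_n,\sigma x_n)$ is a solution of (\ref{eq}) in $X(U)$.

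\emph{Step 1. The point $z_n$ lies on no $Z_\gamma$.} The Weil restriction $X_0$ of $P$ from $\Qb$ to $\Qb\cap\R$ is a model of $X$, and $z_n\in X_0(U^\sigma)$. If $z_n$ were on $Z_\gamma$, which is defined over $\Qb$ by Corollary \ref{def}, Tarski's transfer principle would give a point of $X_0(\R)$ on $Z_\gamma$. The points of $X_0(\R)$ are those of the form $([g],[g^*])$, so this contradicts Lemma \ref{hecke}.

\emph{Step 2. The point $z_n$ has transcendence degree at most $11$ over $\Kb\langle a\rangle$.} Let $E$ be the composite of $K\langle a\rangle(i)$ with a number field of definition of $X$, $v_1$, $v_2$. Then $z_n$ is constrained over $E$. Suppose that it is a generic point of $X_E$, and work in an affine chart. Using (\ref{eq}), every differential polynomial reduces to a regular function on the chart. So every solution in the chart is a differential specialization of $z_n$, and the constraint of $z_n$ reduces to a nonzero regular function $f$. By Lemma \ref{hecke}, some $Z_\gamma$ meets the open set $f\neq0$. Its generic point over $E\Qb$ is a solution of (\ref{eq}) of transcendence degree 6 at which $f$ does not vanish. This contradicts the definition of a constraint.

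\emph{Step 3. Independent copies.} Let $M$ be the free composite over $\Kb$ of copies $U_1,U_2,\dots$ of $U$. Write $a_l$, $b_{n,l}$, $z_{n,l}$ for the elements in the $l$-th copy. Permutations of the copies induce differential automorphisms of $M$. For nonconstant $b,c\in M$, write $b\sim c$ if $C_M(b)=C_M(c)$.

For $n\neq p$, the elements $b_{n,l}$ and $b_{p,l}$ together generate $C_M(a_l)$, while each generates a subfield of index two. So $b_{n,l}\not\sim b_{p,l}$. If $b_{n,l}\sim b_{p,h}$ for one pair $l\neq h$, then by symmetry this holds for all such pairs. In that case $b_{n,2}\sim b_{p,3}\sim b_{n,1}\sim b_{p,2}$, whence $n=p$. Call $n$ exceptional if $b_{n,1}\sim b_{n,2}$.

There is at most one exceptional integer. Indeed, if $n\neq p$ are exceptional, then $C_M(a_1)=C_M(a_2)$. For either $l\in\{1,2\}$, this field is ramified over $C_M(b_{n,l})$ exactly at the pole of $a_l$ and the zero of $a_l+ni$, and similarly for $p$. Hence $a_1$ and $a_2$ take each of the values $\infty$, $-ni$, $-pi$ at the same place. This forces $a_1=a_2$, which is false.

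\emph{Step 4. Comparison of transcendence degrees.} Choose a set $I$ of $N=e+1$ positive integers $n$ such that neither $n$ nor $-n$ is exceptional. By Step 2, the locus $Y$ of $(a,(z_n)_{n\in I})$ over $\Kb$ has dimension at most $e+11N=12N-1$. It is defined over a subfield of $\Kb$ of some finite transcendence degree $d$ over $\Qb$. Fix $r>d$. All copies of our point lie on $Y$, so
\begin{equation}\label{up}
\trdeg_{\Qb}\Qb\,(a_l,z_{n,l} : n\in I,\ l\leq r)\leq d+r(12N-1)<12Nr.
\end{equation}

By Seidenberg's embedding theorem \cite{sei2}, the differential field generated over $\Qb$ by these finitely many elements embeds over $\Qb$ in the field of meromorphic functions on a disc. Shrinking the disc, we may assume that they are holomorphic. A M\"obius relation over $\C$ between two nonconstant elements $b$, $c$ makes the Wronskian of $1,b,c,bc$ vanish, and so implies $b\sim c$. By Step 3, there is thus no such relation between two of the $2Nr$ functions $b_{\pm n,l}$. By Step 1, no $z_{n,l}$ lies on any $Z_\gamma$. Proposition \ref{ax}, with $q=Nr$, shows that the left-hand side of (\ref{up}) is at least $12Nr+1$. This contradiction ends the proof.
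\end{proof}

\begin{corollary}\label{negcor}
Let $K$ be an ordinary differential field.
\begin{enumerate}
\item Suppose that $K$ is real. There is a real differential extension $L|K$ with $L(i)$ differentially closed and constrained over $K(i)$ if and only if $\Kb$ is differentially closed.
\item If $\Kb$ is not differentially closed, the group of differential $K$-automorphisms of $\widehat K$ is torsion free. In particular, the differential closure of $\Q$ has no nontrivial differential automorphism of finite order.
\end{enumerate}
\end{corollary}

\begin{proof}
1. If $L$ exists, then $L(i)$ is also constrained over $K$, and we apply Theorem \ref{neg} to its conjugation. Conversely, if $\Kb$ is differentially closed, we take for $L$ a real closure of $K$.

2. By the Artin-Schreier theorem, a nontrivial automorphism of finite order of an algebraically closed field has order two, so Theorem \ref{neg} applies.
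\end{proof}

\begin{remark}
Let $K$ be an ordinary real differential field such that $\Kb$ is not differentially closed, for instance $\R$ or $\R(t)$. Since $\Gal(K)$ contains an involution, the field $L\otimes_K\Kb$ of Theorem \ref{main} is never constrained over $K$, although it has the same constants as $\widehat K$.
\end{remark}

\end{document}
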